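\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Cok}{\operatorname{Cok}}
\newcommand{\rec}[1]{{}^{\Box}\!#1}
\newcommand{\don}[1]{#1_{\Box}}
\newcommand{\hor}[1]{#1_{\mathrm h}}
\newcommand{\ver}[1]{#1_{\mathrm v}}

\title{On the Salamander Lemma and sequences with cube zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bergman's Salamander Lemma in an arbitrary
abelian category, by finding its six-term sequence inside the long exact
sequence of a chain of maps $t$ with $t^3=0$. The four exactness
assertions thereby become a single one-line identity and its dual.

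The proof uses no elements, no embedding theorem and no other diagram
lemma.
\end{abstract}

\section*{Introduction}

The Salamander Lemma of Bergman \cite{B} attaches a six-term exact
sequence to each arrow of a double complex. The four interior terms of
that sequence are defined by three different formulas, so the lemma seems
to make several different claims of exactness. The point of this note is
that, up to duality, it makes only one.

Any three consecutive arrows of a double complex have composite zero. If
we replace one object on such a path by a quotient, and the next by a
subobject, then the three formulas all become instances of
$\Ker t/\Img t^2$ and $\Ker t^2/\Img t$. Whenever $t^3=0$, these objects
form a long exact sequence. That fact is due to Dubois-Violette and Kerner
\cite{DVK}, and we prove the case we need in a few lines. The contribution
here is the reduction of the Salamander Lemma to it.

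The proof is in \S\ref{S.proof}, and two by-products are noted in
\S\ref{S.easy}. The only background needed is the isomorphism theorems,
which for completeness we derive from the axioms in \S\ref{SS.iso}. Earlier
work is discussed in \S\S\ref{SS.N}--\ref{SS.earlier}.

\section{Subquotients, $3$-complexes, and the Salamander Lemma}
\label{S.proof}

All objects and maps belong to a fixed abelian category. We use the
isomorphism theorems in the following form. For a map $f:X\to Y$ and
subobjects $S\subseteq X$, $T\subseteq Y$,
\begin{equation}\label{d.corr}
f^{-1}fS=S+\Ker f,\qquad ff^{-1}T=T\cap\Img f.
\end{equation}
If $S_0\subseteq S$ and $T_0\subseteq T$ satisfy $fS\subseteq T$ and
$fS_0\subseteq T_0$, then $f$ induces a map
\begin{equation}\label{d.ind}
S/S_0\to T/T_0,\quad\text{with kernel }(S\cap f^{-1}T_0)/S_0
\text{ and image }(fS+T_0)/T_0 .
\end{equation}
A composite of induced maps is induced by the composite. For
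$N\subseteq S_0\subseteq S$ we identify $(S/N)/(S_0/N)$ with $S/S_0$, as
usual.

A \emph{double complex} is a $\mathbb Z\times\mathbb Z$ array of objects,
with downward arrows $\delta_1$ and rightward arrows $\delta_2$ satisfying
$\delta_1^2=0$, $\delta_2^2=0$ and $\delta_1\delta_2=\delta_2\delta_1$. Of
any three consecutive arrows, two have the same direction, so these
relations make the composite of the three zero. In formulas for
subquotients of an object, $\Ker$ always refers to a map out of that
object, and $\Img$ to a map into it.

\begin{definition}[{\cite[\S1]{B}}]\label{D.four}
The horizontal homology, vertical homology, \emph{receptor} and
\emph{donor} at an object $A$ of a double complex are, respectively,
\[
\hor A=\frac{\Ker\delta_2}{\Img\delta_2},\quad
\ver A=\frac{\Ker\delta_1}{\Img\delta_1},\quad
\rec A=\frac{\Ker\delta_1\cap\Ker\delta_2}{\Img\delta_1\delta_2},\quad
\don A=\frac{\Ker\delta_1\delta_2}{\Img\delta_1+\Img\delta_2}.
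\]
\end{definition}

The identity of $A$ induces the \emph{intramural} maps
$\rec A\to\hor A\to\don A$ and $\rec A\to\ver A\to\don A$, since numerators
and denominators both increase along these arrows. An arrow $A\to B$ of the
double complex carries $\Ker\delta_1\delta_2$ into
$\Ker\delta_1\cap\Ker\delta_2$, and $\Img\delta_1+\Img\delta_2$ onto
$\Img\delta_1\delta_2$. It therefore induces a map $\don A\to\rec B$, called
\emph{extramural}.

\begin{definition}
A \emph{$3$-complex} is a sequence
$\cdots\to X_n\xrightarrow{\,t\,}X_{n+1}\to\cdots$ with $t^3=0$. Its
homology objects at $X_n$ are
\[
H'_n=\Ker t/\Img t^2,\qquad H''_n=\Ker t^2/\Img t.
\]
\end{definition}

The identity induces a map $H'_n\to H''_n$. Since $t$ carries $\Ker t^2$
into $\Ker t$, and $\Img t$ onto $\Img t^2$, it induces a map
$H''_n\to H'_{n+1}$.

\begin{lemma}[cf.\ \cite{DVK}, {\cite[Lemma 1]{DV}}]\label{L.cube}
For every $3$-complex, the sequence
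\[
\cdots\to H'_n\to H''_n\to H'_{n+1}\to H''_{n+1}\to\cdots
\]
is exact.
\end{lemma}

\begin{proof}
By \eqref{d.corr},
\begin{align*}
t^{-1}(\Img t^2)&=t^{-1}t(\Img t)=\Ker t+\Img t,\\
t(\Ker t^2)&=t\,t^{-1}(\Ker t)=\Ker t\cap\Img t.
\end{align*}
The first of these subobjects lies in $\Ker t^2$, and the second contains
$\Img t^2$. So by \eqref{d.ind}, the first line says that kernel and image
agree at $H''_n$, and the second that image and kernel agree at $H'_n$.
\end{proof}

We can now prove Bergman's result.

\begin{lemma}[Salamander Lemma]\label{L.sal}
Let $e:A\to B$ be a horizontal arrow of a double complex, with neighboring
objects and arrows named as follows.
\begin{equation}\label{d.cross}
\begin{array}{ccccccc}
 & & C & & & & \\
 & & \phantom{\scriptstyle c}\big\downarrow{\scriptstyle c} & & & & \\
\bullet & \xrightarrow{\ d\ } & A & \xrightarrow{\ e\ } & B &
  \xrightarrow{\ k\ } & \bullet\\
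 & & & & \phantom{\scriptstyle g}\big\downarrow{\scriptstyle g} & & \\
 & & & & D & &
\end{array}
\end{equation}
Then the sequence
\begin{equation}\label{d.sal}
\don C\to\hor A\to\don A\to\rec B\to\hor B\to\rec D
\end{equation}
is exact. Here the outer maps are the composites $\don C\to\rec A\to\hor A$
and $\hor B\to\don B\to\rec D$, and the other three are intramural or
extramural.

If instead $A\to B$ is vertical, with $C$ to the left of $A$ and $D$ to the
right of $B$, the same holds with $\ver A$, $\ver B$ in place of $\hor A$,
$\hor B$.
\end{lemma}

\begin{proof}
As $ed=0$ and $ke=0$, the arrows $c,e,g$ induce a sequence
\begin{equation}\label{d.path}
\cdots\to0\to C\to A/\Img d\to\Ker k\to D\to0\to\cdots,
\end{equation}
and as $gec=0$, it is a $3$-complex. Put $C$ in degree $0$, and read off
the homology:
\begin{equation}\label{d.table}
\begin{aligned}
H''_0&=\Ker ec,
  & H'_1&=\frac{\Ker e}{\Img d}=\hor A,\\[.3em]
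H''_1&=\frac{\Ker ge}{\Img c+\Img d}=\don A,\qquad
  & H'_2&=\frac{\Ker k\cap\Ker g}{\Img ec}=\rec B,\\[.3em]
H''_2&=\frac{\Ker k}{\Img e}=\hor B,
  & H'_3&=D/\Img ge.
\end{aligned}
\end{equation}
Thus Lemma~\ref{L.cube} gives an exact sequence
\[
\Ker ec\to\hor A\to\don A\to\rec B\to\hor B\to D/\Img ge.
\]
Its maps, like those of \eqref{d.sal}, are induced by
$c,\,1_A,\,e,\,1_B,\,g$. By definition, $\don C$ is a quotient of
$\Ker ec$, and $\rec D$ is a subobject of $D/\Img ge$. So the first maps of
the two sequences have the same image, and the last maps have the same
kernel. Hence \eqref{d.sal} is exact.

The vertical case is the horizontal case for the transposed double complex.
\end{proof}

\section{Two easy by-products}\label{S.easy}

The $3$-complex \eqref{d.path} uses very little of the double complex, and
it has just two further homology objects that can be nonzero, namely $H'_0$
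and $H''_3$. Writing these in, we get

\begin{corollary}[to the proof of Lemma~\ref{L.sal}]
Suppose five maps arranged as in \eqref{d.cross} satisfy $ed=0$, $ke=0$ and
$gec=0$. Define $\hor A$, $\don A$, $\rec B$, $\hor B$ by the quotients in
\eqref{d.table}. Then there is an exact sequence
\begin{multline*}
0\to c^{-1}(\Img d)\to\Ker ec\to\hor A\to\don A\\
\to\rec B\to\hor B\to D/\Img ge\to D/g(\Ker k)\to0.
\end{multline*}
\end{corollary}

For the Snake Lemma, a path in the diagram can be used as it stands.

\begin{corollary}[Snake Lemma]
Let $U_1\xrightarrow{a}U_2\xrightarrow{b}U_3\to0$ and
$0\to V_1\xrightarrow{a'}V_2\xrightarrow{b'}V_3$ be exact, and let maps
$f_i:U_i\to V_i$ satisfy $f_2a=a'f_1$ and $f_3b=b'f_2$. Then there is an
exact sequence
\[
\Ker f_1\to\Ker f_2\to\Ker f_3\to\Cok f_1\to\Cok f_2\to\Cok f_3,
\]
whose first two and last two maps are induced by $a,b,a',b'$.
\end{corollary}

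\begin{proof}
Apply Lemma~\ref{L.cube} to $U_1\to U_2\to V_2\to V_3$, extended by zeros.
The six objects from $H''_0$ to $H'_3$ are
\[
\Ker a'f_1,\quad \Ker f_2,\quad \frac{\Ker f_3b}{\Ker b},\quad
\frac{\Img a'}{\Img a'f_1},\quad \Cok f_2,\quad \Cok f_3b.
\]
Since $a'$ is monic and $b$ is epic, the first and last of these are
$\Ker f_1$ and $\Cok f_3$, while $b$ and $a'$ identify the middle two with
$\Ker f_3$ and $\Cok f_1$.
\end{proof}

\section{Further notes}

\subsection{The isomorphism theorems}\label{SS.iso}

The facts recalled at the start of \S\ref{S.proof} are standard. We include
their proofs to show that no diagram lemma is concealed in them.

Let $\pi:X\to I$ be epic, and hence the cokernel of its kernel. The
quotients of $I$ are then the quotients of $X$ that annihilate $\Ker\pi$.
Passing to kernels, we see that $T\mapsto\pi^{-1}T$ is an order isomorphism
from the subobjects of $I$ to the subobjects of $X$ containing $\Ker\pi$.
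As $\pi S$ is the least $T$ with $S\subseteq\pi^{-1}T$, it follows that
$\pi\pi^{-1}T=T$ and $\pi^{-1}\pi S=S+\Ker\pi$. For a monic $m$, we have
$m^{-1}mS=S$ and $mm^{-1}T=T\cap\Img m$, because inverse images and
intersections are pullbacks. Factoring an arbitrary $f$ as $m\pi$ gives
\eqref{d.corr}.

For \eqref{d.ind}, let $\pi:S\to S/S_0$ and $\rho:T\to T/T_0$ be the
projections. The composite $S\to T\to T/T_0$ annihilates $S_0$, so it equals
$\bar f\pi$ for a unique $\bar f$. This is the induced map, and uniqueness
gives the rule for composites. Its kernel and image are as stated, because
\[
\pi^{-1}(\Ker\bar f)=S\cap f^{-1}T_0,\qquad
\rho^{-1}(\Img\bar f)=\rho^{-1}\rho(fS)=fS+T_0.
\]
Finally, by \eqref{d.corr}, the epimorphism $S\to(S/N)/(S_0/N)$ has kernel
$S_0$. This identifies its codomain with $S/S_0$ as a quotient of $S$, and
so the identification respects induced maps.

\subsection{$N$-complexes}\label{SS.N}

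Homology for operators with $t^N=0$ goes back to Mayer \cite{M}, and was
taken up by Kapranov \cite{K}. Lemma~\ref{L.cube} is the case $N=3$ of the
exact hexagon of Dubois-Violette and Kerner \cite{DVK}. That result is
proved for modules, using elements, in \cite[Lemma 1]{DV}, and our two
displayed lines are that argument expressed in terms of subobjects. Xiong
\cite[\S5]{X} obtains the same ``cubic zero'' sequence in abelian categories
from the Snake Lemma, and applies it to derived couples. We have not seen it
connected with the Salamander Lemma before.

\subsection{Earlier proofs}\label{SS.earlier}

In \cite{B}, the verification of Lemma~\ref{L.sal} is left to the reader as
a chase of elements, to be carried over to abelian categories by an
embedding theorem or by Mac\,Lane's members. See also the exposition
\cite{nLab}.

Wise \cite{W} gives element-free proofs of the Snake and Salamander Lemmas.
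We have not compared his argument with ours line by line. As we recall it,
it also replaces objects by quotients and subobjects, and we claim no
novelty for that device.

Goswami \cite[Theorem 4.3]{G} gives a complete element-free proof, in a
setting that also covers non-abelian groups under normality hypotheses. He
takes \eqref{d.corr} as an axiom, and derives from it an exactness criterion
amounting to \eqref{d.ind}, so his tools are the same as ours. He then
checks four separate identities between subobjects, one for each interior
term of \eqref{d.sal}, and two of them require the modular law.

Duality in the double complex pairs $\hor A$ with $\hor B$ and $\don A$
with $\rec B$. This leaves a direct proof with two different verifications,
one at a horizontal homology object and one at a donor. Passing to
\eqref{d.path} removes the difference: $\hor A$ and $\rec B$ are the same
construction in consecutive degrees, and so are $\don A$ and $\hor B$. It
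also absorbs both uses of the modular law. All that remains is the identity
$t^{-1}t(\Img t)=\Ker t+\Img t$ and its dual.

\begin{thebibliography}{9}

\bibitem{B}
G.~M. Bergman, \emph{On diagram-chasing in double complexes}, Theory Appl.
Categ. \textbf{26} (2012), 60--96; arXiv:1108.0958.

\bibitem{DV}
M. Dubois-Violette, \emph{$d^N=0$: generalized homology}, $K$-Theory
\textbf{14} (1998), 371--404; arXiv:q-alg/9710021.

\bibitem{DVK}
M. Dubois-Violette and R. Kerner, \emph{Universal $q$-differential calculus
and $q$-analog of homological algebra}, Acta Math. Univ. Comenian.
\textbf{65} (1996), 175--188.

\bibitem{G}
A. Goswami, \emph{Salamander lemma for non-abelian group-like structures},
arXiv:2110.12517.

\bibitem{K}
M.~M. Kapranov, \emph{On the $q$-analog of homological algebra},
arXiv:q-alg/9611005.

\bibitem{M}
W. Mayer, \emph{A new homology theory}, Ann. of Math. \textbf{43} (1942),
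370--380.

\bibitem{nLab}
The nLab, \emph{Salamander lemma},
\url{https://ncatlab.org/nlab/show/salamander+lemma}.

\bibitem{W}
J. Wise, \emph{A non-elementary proof of the snake lemma}, note dated May
22, 2023, \url{https://ncatlab.org/nlab/files/Wise-SnakeLemma.pdf}.

\bibitem{X}
R. Xiong, \emph{Kernel-cokernel sequence for composition and its
applications}, arXiv:2001.07528.

\end{thebibliography}

\end{document}
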